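\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Gb}{\bar G}
\newcommand{\Tb}{\bar T}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\cstar}{\texorpdfstring{C$^*$}{C*}}

\theoremstyle{definition}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
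\numberwithin{equation}{section}

\title[Invariant C$^*$-diagonals in Kirchberg algebras]{Invariant C$^*$-diagonals for actions of compact connected Lie groups on Kirchberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which classifiable actions of compact connected Lie groups on Kirchberg algebras leave a Cartan subalgebra invariant. This happens exactly when the crossed product by a maximal torus satisfies the UCT and the roots act locally quasi-unipotently on its $K$-theory. The Cartan subalgebra can then be taken to be a C$^*$-diagonal. In particular, $\O_2$ has an $SU(2)$-invariant C$^*$-diagonal, whereas no Cartan subalgebra of $\O_n$ is invariant under $U(n)$.
\end{abstract}

\maketitle

\section*{Introduction}

The classification of Kirchberg algebras by $KK$-theory now extends to their symmetries. By a theorem of Gabe and Szab\'o (\cite{GS}), isometrically shift-absorbing actions of a compact group $G$ on Kirchberg algebras are classified by equivariant $KK$-theory. By work of Izumi and Mukohara (\cite{Izumi,Mukohara}), an action on a Kirchberg algebra $A$ is of this kind exactly when it is faithful, $A^G$ is a Kirchberg algebra, and $M(A)\cap(A^G)'=\C$. We call such actions \emph{classifiable}. The quasi-free actions of closed subgroups of $SU(n)$ on the Cuntz algebra $\O_n$ are examples.

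The algebras themselves have dynamical models. A Kirchberg algebra satisfies the UCT if and only if it has a Cartan subalgebra (\cite{BL1,Li20}), and it then even has a C$^*$-diagonal (\cite{ES}, and independently \cite{OY}). The corresponding problem for actions is to decide which of them leave some Cartan subalgebra invariant, or equivalently, which of them come from actions on twisted topologically principal \'etale groupoids. Barlak and Li studied this problem for finite cyclic groups (\cite{BL1,BL2}). For the outer actions that they consider, the only obstruction is the UCT for the crossed product, and this leads to a reformulation of the UCT problem. More recently, Komura showed that every second-countable compact abelian group has \emph{some} faithful action fixing a Cartan subalgebra of a given unital UCT Kirchberg algebra (\cite{Komura}). To our knowledge, no criterion was available for a \emph{given} action of a connected group, and the answer was not known even for the standard action of $SU(2)$ on $\O_2$.

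We solve the problem for all classifiable actions of compact connected Lie groups. Besides the UCT there is a second, arithmetic obstruction, and there are no others. In the statement, the characters of a torus $T$ act on $K_*(A\rtimes T)$ through the dual action.

\begin{ithm}\label{thm:A}
Let $G$ be a compact connected Lie group with maximal torus $T$. For a classifiable action of $G$ on a Kirchberg algebra $A$, the following are equivalent:
\begin{enumerate}[(i)]
\item $A$ has a $G$-invariant C$^*$-diagonal which is fixed pointwise by the identity component of the centre of $G$;
\item $A$ has a $G$-invariant Cartan subalgebra;
\item $A\rtimes T$ satisfies the UCT, and for every root $a$ of $G$ and every $x\in K_*(A\rtimes T)$ there is $n\geq1$ with $(a^n-1)^nx=0$.
\end{enumerate}
\end{ithm}

A torus has no roots, so for tori the UCT is the only obstruction. For non-abelian groups the condition on the roots is very restrictive, but it does hold in some familiar cases.

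\begin{icor}\label{cor:B}
Let $2\leq n<\infty$ and let a closed connected subgroup $G\subseteq U(n)$ act quasi-freely on $\O_n$.
\begin{enumerate}[(i)]
\item If $G=U(n)$, or if $G$ has two linearly independent roots, then $\O_n$ has no $G$-invariant Cartan subalgebra.
\item Suppose $G$ is the image of a non-trivial representation of $SU(2)$ with character $\chi\in\Z[t^{\pm1}]$. Then $\O_n$ has a $G$-invariant Cartan subalgebra, or equivalently a $G$-invariant C$^*$-diagonal, if and only if $\chi-1$ is a power of $t$ times a product of cyclotomic polynomials. This holds whenever the representation is irreducible.
\end{enumerate}
\end{icor}

The implication (ii)$\Rightarrow$(iii) in Theorem~\ref{thm:A} is valid for every faithful action on a simple, separable, nuclear C$^*$-algebra. Its proof also gives the following, which applies to $\O_\infty$, the Jiang--Su algebra and all UHF algebras.

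\begin{icor}\label{cor:C}
Let $A$ be a unital, simple, separable, nuclear C$^*$-algebra such that $K_1(A)$ is a torsion group and $[1_A]_0$ has infinite order. Then no faithful action of a non-abelian compact connected Lie group on $A$ leaves a Cartan subalgebra invariant.
\end{icor}

The obstruction arises because a connected group cannot move an arrow of an \'etale groupoid without moving its source. This forces the action on the unit space to be locally free modulo the centre. Tu's work on the Baum--Connes conjecture (\cite{Tu}) turns local freeness into a statement about $K$-theory.

For the converse we build a model of the action and apply classification. The main difficulty is that the model must have the correct $KK^G$-class and unit, and we have only the condition in (iii) to work with. We construct it from cells $C(G/F)$, where $F\subseteq T$ is finite modulo the centre. The attaching maps have to be compatible with Cartan subalgebras, which amounts to representing arbitrary classes in equivariant $K$-theory by line bundles. For this we use an equivariant form of Snaith's theorem (\cite{Snaith,Schwede}).

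The cells are then assembled into a topological graph in the sense of Katsura (\cite{KatsuraI}), twisted by continuous-trace coefficients; for twists by line bundles, see \cite{KL}. We add edges to make its algebra simple, in the manner of Kumjian and Meyer (\cite{KumjianCP,Meyer}). To remove periodic paths without changing $K$-theory we use the liberation technique of Evington and Sibbel (\cite{ES,ESstable}; see also \cite{BCSS,SW}), with the point-like minimal system of Deeley, Putnam and Strung (\cite{DPS}). We make no claim about the twist or the dimension of the resulting diagonal.

\subsection*{Structure of paper}
Section~\ref{sec:prelim} collects notation and quoted results, and Section~\ref{sec:obstruction} establishes the obstruction. Section~\ref{sec:thin} shows that $KK$-classes are represented by homomorphisms of multiplicity one. These are used in Section~\ref{sec:cellular} to present an action as a cone. Section~\ref{sec:graph} turns this presentation into a classifiable action with an invariant C$^*$-diagonal. The main results are deduced in Section~\ref{sec:main}.

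\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a compact connected Lie group, $T$ is a maximal torus, and $N\subseteq T$ is the identity component of the centre. We set $\Gb=G/N$ and $\Tb=T/N$, and write $\fg$ and $\ft$ for the Lie algebras of $\Gb$ and $\Tb$. Let $\F$ be the countable set of subgroups $F\subseteq T$ which contain $N$ with finite index. Representations of groups are finite-dimensional unless stated otherwise. A \emph{$G$-algebra} is a separable C$^*$-algebra with a continuous $G$-action. We regard $KK^G$ as a triangulated category with countable direct sums (\cite{MN}).

A character $\chi$ of $T$ acts \emph{locally quasi-unipotently} on an $R(T)$-module if every element is annihilated by $(\chi^n-1)^n$ for some $n\geq1$. Such characters form a group, and this group contains $\chi$ whenever it contains a positive power of $\chi$. We call the module \emph{periodic} if all roots act locally quasi-unipotently. The roots generate a subgroup of finite index in the character group of $\Tb$, so all characters of $\Tb$ then do so. Periodicity passes to submodules, quotients, extensions and direct sums. Condition (iii) of Theorem~\ref{thm:A} reads:
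\begin{equation}\label{eq:cond}
A\rtimes T\text{ satisfies the UCT, and }K^T_*(A)\text{ is periodic.}
\end{equation}

We refer to \cite{Kumjian,Renault} for Cartan subalgebras and C$^*$-diagonals. A Cartan inclusion in a separable C$^*$-algebra has the form $C_0(X)\subseteq C_r^*(\G,\Sigma)$ for a canonical twisted, second-countable, Hausdorff, \'etale groupoid. Every non-zero ideal meets $C_0(X)$, the algebra is simple exactly when $\G$ is minimal, and $C_0(X)$ is a diagonal exactly when $\G$ is principal. A continuous action leaving $C_0(X)$ invariant induces a continuous action on $(\G,\Sigma)$.

We use the following three results.

\begin{thm}[{\cite[Theorem~1.2]{Izumi}, \cite[Corollary~6.4]{GS}}]\label{thm:class}
Two classifiable actions of $G$ on unital Kirchberg algebras $A$ and $A'$ are conjugate if there is a $KK^G$-equivalence taking $[1_A]\in K_0^G(A)$ to $[1_{A'}]$.
\end{thm}

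\begin{thm}[{\cite[Theorems~4.4 and~4.9, Remark~4.10]{Pimsner}, \cite[Sections~6--8]{KatsuraCP}}]\label{thm:CP}
Let $\E$ be a full, countably generated, $G$-equivariant correspondence over a nuclear $G$-algebra $C$, with injective non-degenerate left action. Let $\iota\colon J\to C$ be the inclusion of the ideal of elements which act by compact operators. Then the Cuntz--Pimsner algebra $\O_\E$ is nuclear, each of its non-zero gauge-invariant ideals meets $C$, and there is an exact triangle in $KK^G$
\[
J\xrightarrow{\ \iota-[\E]\ }C\longrightarrow\O_\E\longrightarrow J[1].
\]
\end{thm}

The triangle is that of the Toeplitz extension, which is equivariantly semi-split because $\O_\E$ is nuclear and $G$ is compact.

\begin{thm}[{\cite[Corollary~1.12]{DPS}}]\label{thm:DPS}
There is a minimal homeomorphism $\rho$ of an infinite compact metric space $Z$ for which the unital map $\C\to C(Z)$ is a $KK$-equivalence.
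\end{thm}

As $\rho$ fixes the constant functions, it induces the identity in $KK(C(Z),C(Z))$.

\section{The obstruction}\label{sec:obstruction}

In this section we show that an invariant Cartan subalgebra forces \eqref{eq:cond}. We start with the stabilisers on its spectrum.

\begin{lem}\label{lem:stabilisers}
Let $G$ act faithfully on a simple separable C$^*$-algebra $A$, leaving a Cartan subalgebra $C_0(X)$ invariant. Then the stabilisers of all points of $X$ have the same identity component $N_0$, and $N_0\subseteq N$.
\end{lem}

\begin{proof}
Write $A=C^*_r(\G,\Sigma)$ and let $x\in X$. The connected group $G_x^0$ acts on the discrete set of arrows with source $x$, so it fixes each of them. Hence it fixes the $\G$-orbit of $x$ pointwise. This orbit is dense, so $G_x^0$ acts trivially on $X$. Therefore $G_x^0$ is the identity component $N_0$ of the kernel of the action on $X$.

The group $N_0$ fixes every arrow and acts on each fibre of $\Sigma$ through a character. Its commutator subgroup thus acts trivially on $A$, so $N_0$ is abelian. A normal torus in a compact connected group is central.
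\end{proof}

\begin{lem}\label{lem:proper}
Let $\HH$ be a compact group or an \'etale groupoid, acting properly on a locally compact space $Y$, and let $Q$ be an $\HH\ltimes Y$-algebra. Let $\chi\colon\HH\to U(1)$ be a continuous homomorphism which has finite image on every stabiliser. Then the automorphism $\hat\chi$ of $Q\rtimes\HH$ given by multiplication with $\chi$ acts locally quasi-unipotently on $K$-theory.
\end{lem}

\begin{proof}
Fix $y_0\in Y$ and $n$ such that $\chi^n$ is trivial on the stabiliser of $y_0$. For $0\leq f\in C_c(Y)$ with $f(y_0)>0$, put $u(y)=\int\chi(\gamma)^nf(\gamma^{-1}y)\,d\gamma$. Then $u(\gamma y)=\chi(\gamma)^nu(y)$. By properness, $u(y_0)\neq0$ if the support of $f$ is small. Over any invariant locally closed subset of the invariant open set $\{u\neq0\}$, the unitary multiplier $u/|u|$ implements $\hat\chi^n$.

Let $O$ be a union of $m$ such open sets, and let $n$ be a common multiple of their exponents. The ideal of $Q\rtimes\HH$ corresponding to $O$ has a filtration of length $m$ such that $\hat\chi^n$ is inner on each subquotient. So $(\hat\chi_*^n-1)^m$ annihilates its $K$-theory. These ideals have dense union, and the claim follows from continuity of $K$-theory.
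\end{proof}

\begin{prop}\label{prop:obstruction}
Let a torus $T$ act on a separable nuclear C$^*$-algebra $A$, leaving a Cartan subalgebra $C_0(X)$ invariant. Suppose that the stabilisers of all points of $X$ have the same identity component $N_0$. Then $A\rtimes T$ satisfies the UCT, and every character of $T/N_0$ acts locally quasi-unipotently on $K^T_*(A)$.
\end{prop}

\begin{proof}
Write $A=C^*_r(\G,\Sigma)$ and $T=N_0\times T_1$. The torus $N_0$ fixes all arrows, so it acts through a continuous cocycle $\G\to\widehat{N_0}$. Hence $A\rtimes N_0$ is the twisted C$^*$-algebra of the skew product groupoid. The torus $T_1$ acts on this twisted groupoid, with finite stabilisers on the unit space $X\times\widehat{N_0}$.

By the slice theorem there is a countable disjoint union $\Delta$ of slices such that $T_1\times\Delta\to X\times\widehat{N_0}$ is a surjective local homeomorphism. Pulling the twisted groupoid back along this map does not change its C$^*$-algebra up to $T_1$-equivariant Morita equivalence. On the pull-back, $T_1$ acts freely. The quotient is a twisted Hausdorff \'etale groupoid $(\HH,\Sigma')$ with unit space $\Delta$, and the pull-back is the skew product of $(\HH,\Sigma')$ by a continuous cocycle $c\colon\HH\to T_1$. By Takai duality, $A\rtimes T$ is Morita equivalent to $C^*_r(\HH,\Sigma')$. Up to inversion, a character $\chi$ of $T_1$ then acts through $\widehat{\chi\circ c}$.

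The algebra $C^*_r(\HH,\Sigma')$ is nuclear. It therefore satisfies the UCT by \cite[Theorem~1.1]{BL1}, and $\HH$ is amenable by \cite{Takeishi}. By \cite[Proposition~5.1]{vEW}, it is Morita equivalent to $Q_0\rtimes\HH$ for an $\HH$-algebra $Q_0$. By \cite{Tu}, $C_0(\Delta)$ is a retract in $KK^\HH$ of an $\HH\ltimes Y$-algebra $Q_1$, where $Y$ is a proper $\HH$-space. Hence $K_*(A\rtimes T)$ is a direct summand of $K_*((Q_0\otimes_\Delta Q_1)\rtimes\HH)$.

The imprimitivity bimodule and the descended Kasparov modules used here are completions of spaces of sections over $\HH$, on which multiplication by $\chi\circ c$ acts compatibly. So the inclusion of this summand commutes with $\widehat{\chi\circ c}$. Stabilisers in $Y$ are finite, and Lemma~\ref{lem:proper} applies.
\end{proof}

\section{Thin homomorphisms}\label{sec:thin}

This section introduces the attaching maps for our models and shows that there are enough of them.

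\subsection{Twisted graphs and thin homomorphisms}

A $G$-algebra $B$ is \emph{admissible} if it has continuous trace and the stabiliser of each point of its spectrum $\hat B$ contains $N$ with finite index. Then $B\rtimes T$ is of type I, so $B$ satisfies \eqref{eq:cond} by Lemma~\ref{lem:proper}.

\begin{dfn}
Let $P$ and $B$ be admissible. A \emph{twisted graph from $P$ to $B$} consists of a second-countable locally compact $\Gb$-space $E$, an equivariant continuous map $r\colon E\to\hat P$, an equivariant local homeomorphism $d\colon E\to\hat B$, and a $G$-equivariant $r^*P$--$d^*B$ imprimitivity bimodule $M$ over $E$.
\end{dfn}

The compactly supported sections of $M$, with inner product
\[
\langle\xi,\eta\rangle(v)=\sum_{d(e)=v}\langle\xi(e),\eta(e)\rangle,
\]
complete to an equivariant $P$--$B$ correspondence. A partition of unity shows that $r^*P$ acts on it by compact operators. So if $r$ is proper, the twisted graph has a class in $KK^G(P,B)$.

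\begin{dfn}
A $^*$-homomorphism $\varphi\colon P\to B$ between type I algebras is \emph{thin} if, for each irreducible representation $\pi$ of $B$, the non-degenerate part of $\pi\circ\varphi$ is irreducible or zero.
\end{dfn}

Composites and tensor products of thin homomorphisms are thin. We write $C_\varphi=\{(a,f)\in P\oplus C_0((0,1],B):f(1)=\varphi(a)\}$ for the mapping cone.

\begin{lem}\label{lem:thin}
Let $\varphi\colon P\to B$ be a thin equivariant homomorphism between admissible algebras. Then $[\varphi]$ is the class of a twisted graph with proper range map, and $C_\varphi$ is admissible.
\end{lem}

\begin{proof}
Let $E=\{\pi\in\hat B:\pi\circ\varphi\neq0\}$, let $d$ be the inclusion of this open set, and let $r(\pi)$ be the non-degenerate part of $\pi\circ\varphi$. We have $\|r(\pi)(a)\|=\|\pi(\varphi(a))\|$ for $a\in P$. The sets on which such a norm function is at least $1$ are compact, and it follows that $r$ is continuous and proper. The fibre of $M=\overline{\varphi(P)B}$ at $\pi\in E$ is $\K(H_\pi,H_{r(\pi)})$. This gives the twisted graph.

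The spectrum of $C_\varphi$ is the set $\hat P\sqcup((0,1)\times\hat B)$, so its stabilisers are as required. Its points are separated by the central multipliers $(1,t)$, $(h,h\circ r)$ and $(0,(1-t)k)$, where $h\in C_0(\hat P)$ and $k\in C_0(\hat B)$. Thus it is Hausdorff. For abelian elements $a\in P$ and $b\in B$, the elements $(a,t\varphi(a))$ and $(0,t(1-t)b)$ are abelian, and together they generate $C_\varphi$ as an ideal. So $C_\varphi$ has continuous trace.
\end{proof}

From now on, the letter $W$ denotes a representation $\R^k\oplus U$, where $U$ is a unitary representation of $\Gb$. A \emph{suspension algebra} is an algebra $S=C_0(W)\otimes\End(V)$, where $V\neq0$ is a unitary representation of $G$. Bott periodicity and Morita equivalence identify $S$ with $C_0(\R^k)$ in $KK^G$. Let $H\subseteq G$ be a closed subgroup. We call $x\in KK^H_*(P,B)$ \emph{stably thin} if, under these identifications, $\pm x$ is the class of a thin $H$-equivariant homomorphism
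\[
P\otimes C_0(W)\longrightarrow B\otimes S
\]
for some $W$ and some suspension algebra $S$.

\subsection{Thin Bott maps}

\begin{lem}\label{lem:bott}
\begin{enumerate}[(i)]
\item Let $U$ be a unitary representation of $\Tb$ and let $b$ generate the $R(T)$-module $K^0_T(U)$. Then there are a unitary representation $V$ of $G$ and a thin $T$-equivariant homomorphism $C_0(\R)\to C_0(\R\times U)\otimes\End(V)$ with class $\pm\id\otimes b$.
\item Let $U$ be a unitary representation of $\Gb$ containing $\fg_\C$. Then, for some $V$, there is a thin $G$-equivariant homomorphism $\theta\colon C_0(\R)\to C_0(\R\times U)\otimes\End(V)$ which is a $KK^G$-equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose first that $U=\lambda$ is a character. The unit sphere of $\R\oplus\lambda$ is $\PP(\C\oplus\lambda)$, so the complement of the origin is $\PP(\C\oplus\lambda)\times\R$. Let $e\in C(\PP(\C\oplus\lambda),\End(\C\oplus\lambda))$ be the projection onto the tautological line bundle $L$. The homomorphism
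\begin{equation}\label{eq:bott}
C_0(\R)\longrightarrow C_0(\R\times\lambda)\otimes\End(\C\oplus\lambda),\qquad f\longmapsto e\otimes f,
\end{equation}
is thin. Its class is the image of $L$ under the boundary map $K^0_T(\PP(\C\oplus\lambda))\to K^1_T(\R\oplus\lambda)$ of the unit ball. This map is onto and kills $1$, and its domain has basis $1,L$. So the class is a generator.

For general $U$, compose the maps \eqref{eq:bott} for the weights of $U$. The units of $R(T)$ are the characters up to sign, so the resulting class becomes $\pm\id\otimes b$ after we twist $V$ by a character. Finally, embed $V$ in a representation of $G$.

(ii) Write $U=\fg_\C\oplus U_0$. The regular elements of $\fg$ form an open set $\fg_{\rm reg}\cong G/T\times\ft$. Hence $U$ has the open subset
\[
\fg_{\rm reg}\times\fg\times U_0\cong G\times_TU',\qquad U'=\fg/\ft\oplus\ft_\C\oplus U_0.
\]
Let $b\in K^0_T(U')=K^0_G(G\times_TU')$ be the product of the Dolbeault symbol of $G/T$ with the Bott class of $\ft_\C\oplus U_0$. It is a generator. By the index theorem (\cite{AS}), its extension by zero is the Bott class of $U$ times the index of the Dolbeault operator on $G/T$, and this index is $1$. Apply (i) to $b$, induce from $T$ to $G$, precompose with $C_0(\R)\to C_0(\R\times G/T)$, and extend by zero.
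\end{proof}

\subsection{Snaith's theorem}

In this subsection, $F$ is any finite abelian group. Let $\mathcal U$ be a complete complex $F$-universe, and let $R=\Sigma^\infty\PP(\mathcal U)_+$ be the genuine suspension spectrum. As $\PP(\mathcal U)$ classifies equivariant line bundles, $R$ is a homotopy commutative ring spectrum. Each line bundle $L$ on a finite $F$-complex $Y$ has a class $[L]\in R^0(Y)$, and there is a multiplicative transformation $R^*\to K_F^*$ with $[L]\mapsto L$.

For a character $\lambda$, let $\beta_\lambda=[L]-[L_\infty]\in\tilde R^0(S^\lambda)$. Here $L$ is the tautological bundle on $S^\lambda=\PP(\C\oplus\lambda)$ and $L_\infty$ is its fibre at the base point. For a unitary representation $U$, let $\beta_U$ be the product of the $\beta_\lambda$ over its weights. Inverting all $\beta_\lambda$ in the $RO(F)$-graded sense yields a multiplicative cohomology theory $R_\beta^*$ on finite $F$-complexes.

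The next result is due to Snaith for trivial $F$ (\cite{Snaith}), and Schwede has proved a version for all compact Lie groups (\cite[Theorem~B]{Schwede}). We include a short proof for the classes $\beta_\lambda$ above. It uses standard arguments with complex orientations; compare \cite{CGK,GepnerSnaith}.

\begin{thm}\label{thm:snaith}
The map $R_\beta^*(Y)\to K_F^*(Y)$ is bijective for every finite $F$-complex $Y$.
\end{thm}

\begin{proof}
Let $V$ be an equivariant vector bundle of rank $n$ on $Y$, and let $L$ be the tautological bundle on $\PP(V)$. We claim that $1,[L],\dots,[L]^{n-1}$ is a basis of $R^*_\beta(\PP(V))$ over $R^*_\beta(Y)$. Characters of subgroups extend to $F$. So, by induction over the cells of $Y$, we may assume that $V$ is the product of $Y$ with a representation $\lambda_1\oplus\dots\oplus\lambda_n$.

Put $V_k=\lambda_1\oplus\dots\oplus\lambda_k$. The projection $L\to\lambda_j$ is an isomorphism off the $j$-th coordinate hyperplane, so $y_j=[L]-[\lambda_j]$ lifts to a difference class supported on that hyperplane. On $\PP(V_k)$, the product $y_1\cdots y_{k-1}$ therefore lifts to the sphere $\PP(V_k)/\PP(V_{k-1})$ of the representation $\mathrm{Hom}(\lambda_k,V_{k-1})$. There it equals $\prod_{j<k}[\lambda_k]\beta_{\lambda_j/\lambda_k}$, which is a free generator. The claim follows by induction on $k$.

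Define $s(V)\in R^0_\beta(Y)$ as the coefficient of $[L]^{n-1}$ in $[L]^n$. If $V=\bigoplus L_j$ is a sum of line bundles, then the same support argument gives $\prod_j([L]-[L_j])=0$, so $s(V)=\sum_j[L_j]$. By the claim, pull-back to a flag bundle is injective. Hence $s$ extends to a natural ring homomorphism $K_F^0\to R^0_\beta$ which is a section of $R^0_\beta\to K^0_F$. It takes a Bott generator of $\tilde K^0_F(S^U)$ to $\beta_U$.

It remains to show that $s$ is onto. Let $Y$ be based and let $x\in\tilde R^0_\beta(Y)$. There are unitary representations $U$, $U'$ and $V$ such that $x\beta_U$ is represented by a map
\[
z\colon Y\wedge S^U\wedge S^{U'}\longrightarrow\PP(V)_+\wedge S^{U'}.
\]
Then $x\beta_U\beta_{U'}=z^*([L]\beta_{U'})$ lies in the image of $s$. By Bott periodicity it equals $s(x')\beta_U\beta_{U'}$ for some $x'\in\tilde K^0_F(Y)$, so $x=s(x')$. The other degrees follow by suspension and periodicity.
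\end{proof}

\subsection{Representing \texorpdfstring{$KK$}{KK}-classes}

Call a $G$-algebra \emph{basic} if it has the form $C_0(Y)\otimes\End(V)$, where $V$ is a unitary representation of $G$ and $Y$ is a $\Gb$-space whose one-point compactification $Y^+$ has the based homotopy type of a finite $\Gb$-complex. The condition on $Y$ is preserved by products and by restriction to closed subgroups (\cite{Illman}). The \emph{cellular} algebras form the smallest class which contains the basic ones and is closed under finite direct sums and mapping cones of thin equivariant homomorphisms. The tensor product of a cellular algebra and a basic algebra is cellular.

\begin{prop}\label{prop:thinK}
Let $B$ be cellular and let $F\in\F$. Then every class in $K^F_*(B)$ is stably thin.
\end{prop}

\begin{proof}
Choose a sequence of thin homomorphisms $u_i\colon C_0(W_i)\to S_i$ in which each of the following occurs infinitely often:
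\begin{itemize}
\item the identity of $C_0(W)$, for every $W$;
\item the corner embedding $\C\to\End(\C\oplus V)$, for every unitary representation $V$ of $G$;
\item the map from Lemma~\ref{lem:bott}(i) for the Bott class of $U$, for every unitary representation $U$ of $\Gb$.
\end{itemize}
For a finite set $I$ of indices, let $u_I\colon C_0(W_I)\to S_I$ be the tensor product of the $u_i$ with $i\in I$. Its class is $\pm1$ under our identifications. Let $\Th_I(B)$ be the space of thin $F$-equivariant homomorphisms $C_0(W_I)\to B\otimes S_I$, with the point-norm topology and base point $0$. Tensoring with further $u_i$ makes these spaces into a direct system. For $k\geq2$, set
\[
h_k(B)=\varinjlim_I\pi_k(\Th_I(B)).
\]
An element of $h_k(B)$ is represented by a thin homomorphism $\varphi\colon C_0(W_I)\to B\otimes C_0(\R^k)\otimes S_I$. There is a unique $x\in K_k^F(B)$ with $[\varphi]=x\otimes[u_I]$. This defines a homomorphism $h_k(B)\to K^F_k(B)$, and it suffices to prove that it is bijective for all $k\geq2$.

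Suppose that $B=C_0(Y)\otimes\End(V_0)$ is basic, and write $S_I=C_0(W_I')\otimes\End(V_I)$. A non-zero thin homomorphism $C_0(W)\to\End(V)$ is a point evaluation times a rank-one projection. Therefore
\[
\pi_k(\Th_I(B))=\big[(Y\times\R^k\times W'_I)^+,\ \PP(V_0\otimes V_I)_+\wedge W_I^+\big]^F.
\]
Write $F=N\times F_0$ with $F_0$ finite. As $N$ acts trivially on the source, we may replace $\PP(V_0\otimes V_I)$ by its $N$-fixed set. This is the disjoint union of the projective spaces of the weight spaces for $N$.

Every representation of $F$ embeds in one of $G$, and every representation of $F/N$ embeds in one of $\Gb$. So, in the limit, the first kind of $u_i$ stabilises with respect to all representations of $F_0$, and the second kind enlarges each weight space to a complete universe. The map \eqref{eq:bott} represents the image of $[L]$ under the boundary map of the unit ball, which is $\beta_\lambda$ up to a unit. So the third kind inverts the classes $\beta_\lambda$. Thus $h_k(B)\to K_k^F(B)$ is the direct sum, over the characters of $N$, of the maps $\tilde R_\beta^{-k}(Y^+)\to\tilde K^{-k}_{F_0}(Y^+)$. It is bijective by Theorem~\ref{thm:snaith}.

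Bijectivity clearly passes to finite direct sums. Let $\psi\colon P\to B$ be thin. A homomorphism into $C_\psi\otimes S_I$ is thin exactly when its components in $P\otimes S_I$ and $C_0((0,1],B\otimes S_I)$ are thin. Hence $\Th_I(C_\psi)$ is the homotopy fibre of $\Th_I(P)\to\Th_I(B)$. We obtain an exact sequence
\[
h_{k+1}(P)\to h_{k+1}(B)\to h_k(C_\psi)\to h_k(P)\to h_k(B),
\]
whose maps are induced by the same homomorphisms as those of the Puppe sequence in $K^F_*$. By the Five Lemma, bijectivity passes from $P$ and $B$ to $C_\psi$.
\end{proof}

\begin{prop}\label{prop:thinKK}
Let $F\in\F$. For $G$-algebras $B$ there is a natural isomorphism $KK^G_*(C(G/F),B)\cong K^F_{*+\dim\fg}(B)$. If $B$ is cellular, then every class in $KK^G_*(C(G/F),B)$ is stably thin.
\end{prop}

\begin{proof}
Put $Y=G/F$. The action of $\Gb$ on $Y$ is locally free and transitive, so the tangent bundle is $Y\times\fg$. Embed $Y$ in a unitary representation $U$ of $\Gb$, with normal bundle $\nu$. A tubular neighbourhood gives an equivariant open embedding
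\begin{equation}\label{eq:tube}
Y\times\fg\times U\cong\nu\times\fg\times\fg\subseteq U\times\fg_\C.
\end{equation}
With Bott periodicity, it defines the topological index in $KK^G(C_0(Y\times\fg),\C)$, for some choice of $K$-orientation. By equivariant Poincar\'e duality (\cite[Section~4]{Kasparov}, \cite{EEK}), the following map is bijective:
\[
K^G_*(B\otimes C_0(Y\times\fg))\longrightarrow KK^G_*(C(Y),B).
\]
It tensors with $C(Y)$, restricts to the diagonal of $Y\times Y$, and applies the index. (The $K$-orientation does not matter, since two of them differ by a unit of $K_G^0(Y)$.) The left-hand side is $K^F_*(B\otimes C_0(\fg))$. This gives the first statement, because $\fg$ restricts on $T$ to the sum of a trivial and a complex representation.

Let $B$ be cellular. By Proposition~\ref{prop:thinK}, a class in $K^F_*(B\otimes C_0(\fg))$ is represented by a thin $F$-equivariant homomorphism $C_0(W)\to B\otimes C_0(\fg)\otimes S$. Induction to $G$ gives a thin homomorphism $C(Y)\otimes C_0(W)\to B\otimes C_0(Y\times\fg)\otimes S$. Tensoring with $C_0(U)$ and composing with \eqref{eq:tube} gives a thin representative of the dual class.
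\end{proof}

\section{Cellular models}\label{sec:cellular}

We now present a unital $G$-algebra satisfying \eqref{eq:cond} as the cone of a twisted graph. Periodicity is used through the following lemma.

\begin{lem}\label{lem:detect}
Let $Q$ be a $G$-algebra which satisfies \eqref{eq:cond}. If $K^F_*(Q)=0$ for all $F\in\F$, then $Q\cong0$ in $KK^G$.
\end{lem}

\begin{proof}
Suppose that $K^T_*(Q)\neq0$. Let $\chi_1,\dots,\chi_l$ be a basis of the character group of $\Tb$. Starting from $H_0=T$, we define $H_j=H_{j-1}\cap\ker\chi_j^{n_j}$ in such a way that $K_*^{H_j}(Q)$ is non-zero and periodic. Given $H_{j-1}$, periodicity provides $n_j\geq1$ for which $1-\chi_j^{n_j}$ is not injective on $K_*^{H_{j-1}}(Q)$. The quotient $H_{j-1}/H_j$ is the unit circle in the representation $\chi_j^{n_j}$, so we have the exact Gysin sequence
\[
K_*^{H_{j-1}}(Q)\longrightarrow K_*^{H_j}(Q)\longrightarrow K_{*-1}^{H_{j-1}}(Q)\xrightarrow{1-\chi_j^{n_j}}K_{*-1}^{H_{j-1}}(Q).
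\]
It shows that $H_j$ is as required. Since $H_l\in\F$, this is a contradiction.

So $K_*(Q\rtimes T)=0$, and $Q\rtimes T\cong0$ in $KK$ by the UCT. The group $\hat T$ is free abelian, so $Q\rtimes T\cong0$ in $KK^{\hat T}$ by \cite[Theorem~8.5]{MN}. By Baaj--Skandalis duality (\cite{BS}), $Q\cong0$ in $KK^T$. Finally, the Dolbeault class of $G/T$ exhibits $Q$ as a retract of $Q\otimes C(G/T)\cong\mathrm{Ind}_T^GQ$ in $KK^G$.
\end{proof}

\begin{lem}\label{lem:tower}
Let $A$ be a $G$-algebra satisfying \eqref{eq:cond}. Let $B_0$ be cellular and admissible, put $A_0=C_0(\R)\otimes B_0$, and let $f_0\in KK^G(A_0,A)$. Then there are admissible algebras $A_n$, thin equivariant homomorphisms $\psi_n\colon A_n\to A_{n+1}$ and classes $f_n\in KK^G(A_n,A)$ which fit into an exact triangle
\begin{equation}\label{eq:telescope}
\bigoplus_{n\geq0}A_n\xrightarrow{\ 1-\psi\ }\bigoplus_{n\geq0}A_n\xrightarrow{\ (f_n)\ }A\longrightarrow\bigoplus_{n\geq0}A_n[1].
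\end{equation}
If $B_0=0$, then each $A_n$ lies in the triangulated subcategory generated by the algebras $C(G/F)$ with $F\in\F$.
\end{lem}

\begin{proof}
Write $H^F_*=KK^G_*(C(G/F),-)$. We keep $A_n$ in the form $C_0(\R)\otimes B_n$, with $B_n$ cellular and admissible, and we arrange that $f_{n+1}\psi_n=f_n$. There are two kinds of step.

To bring a given $y\in H^F_i(A)$ into the image, let $B_{n+1}=B_n\oplus C_0(G/F\times\R^{i+1})$, let $\psi_n$ be the inclusion, and let $f_{n+1}=(f_n,y)$.

To kill a given $y\in H^F_*(A_n)$ with $f_ny=0$, regard $y$ as a class for $B_n$. By Proposition~\ref{prop:thinKK}, it is represented by a thin homomorphism $\varphi\colon C_0(G/F\times W)\to B_n\otimes S$. After tensoring $\varphi$ with the identity of some $C_0(W')$ and enlarging the matrix factor of $S$, Lemma~\ref{lem:bott}(ii) provides a thin $KK^G$-equivalence $\theta\colon C_0(\R)\to C_0(\R)\otimes C_0(\R)\otimes S$. Let $B_{n+1}=C_\varphi$, which is admissible by Lemma~\ref{lem:thin}. Let $\psi_n$ be the thin homomorphism
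\[
C_0(\R)\otimes B_n\xrightarrow{\ \theta\otimes\id\ }C_0(\R)\otimes\big(C_0(\R)\otimes B_n\otimes S\big)\subseteq C_0(\R)\otimes C_\varphi .
\]
Then $\psi_n$ exhibits $A_{n+1}$ as a cone of $y$. Thus $\psi_ny=0$, and $f_n$ factors as $f_{n+1}\psi_n$.

The set $\F$ and all groups involved are countable. We can therefore interleave these steps so that $\varinjlim H^F_*(A_n)\to H^F_*(A)$ is bijective for all $F\in\F$. Let $A_\infty$ be the cone of $1-\psi$. The map $(f_n)$ factors through a morphism $A_\infty\to A$, and we let $Q$ be the cone of this morphism. By Proposition~\ref{prop:thinKK}, $H^F_*$ commutes with direct sums. Hence $H^F_*(A_\infty)=\varinjlim H^F_*(A_n)$, and $K^F_*(Q)=0$ for all $F\in\F$. Moreover, $Q$ satisfies \eqref{eq:cond} because $A$ and all $A_n$ do. By Lemma~\ref{lem:detect}, $A_\infty\to A$ is an isomorphism. The last statement is clear from the construction.
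\end{proof}

The algebras $A_n$ contain no non-zero projections, so the unit has to be treated separately.

\begin{lem}\label{lem:unit}
Let $A$ be a unital $G$-algebra satisfying \eqref{eq:cond}. Then there is a compact $G$-space $Y$ such that $C(Y)$ is basic and admissible, some point of $Y$ has stabiliser $N$, and some class in $KK^G(C(Y),A)$ takes $[1_{C(Y)}]$ to $[1_A]$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:tower} with $B_0=0$. Then $[1_A]=f_nx$ for some $n$ and some $x\in KK^G(\C,A_n)$. The object $A_n$ is an iterated extension of suspensions of finitely many algebras $C(G/F_1),\dots,C(G/F_m)$. Put $Y_0=\Gb\sqcup G/F_1\sqcup\dots\sqcup G/F_m$. Let $I$ be the mapping cone of $\C\to C(Y_0)$, that is, the algebra of functions on the open cone over $Y_0$. Let $e\colon I\to\C$ be evaluation at the vertex.

Since $F_i$ fixes a point of $Y_0$, the map $C(G/F_i)\to C(Y_0\times G/F_i)$ has an equivariant left inverse. So $e\otimes\id_{C(G/F_i)}=0$. By induction over the extensions, $e^{\otimes k}\otimes\id_{A_n}=0$ for some $k\geq1$. Hence
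\[
x\circ e^{\otimes k}=(e^{\otimes k}\otimes\id_{A_n})\circ(\id_{I^{\otimes k}}\otimes x)=0.
\]
Let $Y$ be the join of $k$ copies of $Y_0$. A product of open cones is the open cone over the join, so $I^{\otimes k}$ is the mapping cone of $\C\to C(Y)$. Therefore $x$ factors through $\C\to C(Y)$. Stabilisers in $Y$ are finite intersections of stabilisers in $Y_0$, so $Y$ has the remaining properties.
\end{proof}

\begin{prop}\label{prop:presentation}
Let $A$ be a unital $G$-algebra satisfying \eqref{eq:cond}. Then there is an exact triangle $P\to B\to A\to P[1]$ in $KK^G$ with the following properties.
\begin{enumerate}[(i)]
\item $P$ and $B$ are admissible, and $P\to B$ is the class of a twisted graph whose range map is proper and surjective.
\item $B$ has a direct summand $C(Y_1)$, where $Y_1$ is compact and has a point with stabiliser $N$, and $B\to A$ takes $[1_{C(Y_1)}]$ to $[1_A]$.
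\end{enumerate}
\end{prop}

\begin{proof}
Take $Y$ from Lemma~\ref{lem:unit} and put $Y_1=Y\times S^2$. Let $H$ be the Hopf bundle on $S^2$ and let $b=H-1\in K^0(\R^2)$. Apply Lemma~\ref{lem:tower} with $A_0=C_0(Y\times\R^2)$ and with a class $f_0$ which takes $1\otimes b$ to $[1_A]$. Set
\[
P=C(Y)\oplus\bigoplus_{n\geq0}A_n,\qquad B=C(Y_1)\oplus\bigoplus_{n\geq1}A_n.
\]
Our twisted graph is the disjoint union of the following pieces:
\begin{itemize}
\item the graph from $C(Y)$ to $C(Y_1)$ with edge space $Y_1$, the projection to $Y$ as range map, and bimodule given by $H$;
\item the graph of the inclusion $A_0\subseteq C(Y_1)$;
\item the graphs of the identity maps of $A_n$ for $n\geq1$;
\item the graphs of $\psi_n$ for $n\geq0$.
\end{itemize}
Its range map is proper and surjective.

Since $H$ and $b$ form a basis of $K^0(S^2)$, the first two pieces define a $KK^G$-equivalence $C(Y)\oplus A_0\cong C(Y_1)$. Under this equivalence, the class of the graph becomes $\id_{C(Y)}\oplus(1+\psi)$, and $[1_{C(Y_1)}]$ becomes $(1,-1\otimes b)$. Define $B\to A$ to be zero on $C(Y)$ and $(-1)^{n+1}f_n$ on $A_n$. This gives a triangle isomorphic to the direct sum of \eqref{eq:telescope} and a trivial triangle, and (ii) holds.
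\end{proof}

\section{A model with an invariant \cstar-diagonal}\label{sec:graph}

Throughout this section, $A$ is a unital $G$-algebra satisfying \eqref{eq:cond}, and $P$, $B$ and $Y_1$ are as in Proposition~\ref{prop:presentation}.

\subsection{The graph}

Let $P_1,P_2,\dots$ be copies of $P$, and put $C'=B\oplus\bigoplus_mP_m$. We define a twisted graph $(E',d',r',M')$ from $C'$ to $C'$ with edges of three types:
\begin{enumerate}[(a)]
\item the identity graph from $P_m$ to $P_m$, for every $m$;
\item the identity graph from $P_{m+1}$ to $P_m$, for every $m$, and the graph of Proposition~\ref{prop:presentation} from $P_1$ to $B$;
\item the graphs from $B$ to $C'$ described next.
\end{enumerate}

The group $\Gb$ acts on $\hat C'$ with finite stabilisers. So every point lies in a slice $\Delta$ for which the action map $\Gb\times\Delta\to\hat C'$ is a local homeomorphism. Projective representations of the torus $N$ lift to unitary ones, so $N$ fixes a rank-one projection in each fibre of $C'$. By averaging and functional calculus, we may shrink $\Delta$ so that $C'|_\Delta$ has an $N$-invariant section $q$ consisting of rank-one projections. Then $L_\Delta=qC'|_\Delta$ is an $N$-equivariant $C_0(\Delta)$--$C'|_\Delta$ imprimitivity bimodule.

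For $\pi\in\hat B$, implement the action of $N$ by a unitary representation on the Hilbert space $H_\pi$ of $\pi$. Given also a character $\chi$ of $N$, we obtain a twisted graph with edge space $\Gb\times\Delta$ and
\[
d'(g,v)=gv,\qquad r'(g,v)=g\pi,\qquad M'=\mathrm{Ind}_N^G(H_\pi\otimes\chi\otimes L_\Delta).
\]
For (c), we let $\Delta$ run through countably many slices which together meet every orbit, $\pi$ through a countable dense subset of $\hat B$, and $\chi$ through $\hat N$. We take countably infinitely many copies of each of these graphs.

Next we liberate the graph as in \cite[Section~3]{ES}. Let $(Z,\rho)$ be as in Theorem~\ref{thm:DPS}, with trivial $G$-action. Put $C=C'\otimes C(Z)$, $E=E'\times Z$, $M=M'\otimes C(Z)$ and
\[
d(e,z)=(d'(e),z),\qquad r(e,z)=(r'(e),\rho(z)).
\]
Let $\E$ be the associated correspondence over $C$, and let $p\in C$ be the unit of $C(Y_1\times Z)$. Our model is
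\[
\tilde A=p\,\O_\E\,p.
\]

Points of $\hat C$ are called vertices. A path is a sequence of edges $\mu=\mu_1\mu_2\cdots$ with $d(\mu_i)=r(\mu_{i+1})$. Its range is $r(\mu_1)$, and if it is finite, its domain is that of its last edge. Vertices count as paths of length zero. As in the untwisted case (\cite{KatsuraI}), $\E^{\otimes k}$ is the correspondence of the twisted graph of paths of length $k$, with fibres $M_\mu=M_{\mu_1}\otimes\dots\otimes M_{\mu_k}$. We write $t(\xi)\in\O_\E$ for the image of $\xi\in\E^{\otimes k}$.

\begin{lem}\label{lem:paths}
\begin{enumerate}[(i)]
\item The edges of a path are pairwise distinct.
\item For every vertex $v$ and every non-empty open set $O$ of vertices, there is a path with domain $v$ and range in $O$ whose last edge is of type (c).
\end{enumerate}
\end{lem}

\begin{proof}
The $Z$-coordinates along a path satisfy $z_i=\rho(z_{i+1})$, and $\rho$ has no periodic points. This gives (i).

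For (ii), the edges of type (b) have surjective range map onto each $\hat P_m\times Z$, and $d$ is open. Following these edges, we may assume that $O=O_1\times O_2\subseteq\hat B\times Z$. Write $v=(v',z)$. By minimality there is $n\geq1$ with $\rho^n(z)\in O_2$. Every point of $\hat C'$ is the domain of an edge of type (c) with range in $O_1$. So $E'$ has a path of $n$ such edges with domain $v'$ and range in $O_1$. Its lift with domain $v$ has range in $O$.
\end{proof}

\begin{prop}\label{prop:KK}
The algebras $\O_\E$ and $\tilde A$ are nuclear and have no non-trivial gauge-invariant ideals. There is a $KK^G$-equivalence from $\tilde A$ to $A$ which preserves the class of the unit.
\end{prop}

\begin{proof}
The correspondence $\E$ is full and its left action is injective. The ideal $J=\bigoplus_mP_m\otimes C(Z)$ acts by compact operators, since $r$ is proper over its spectrum. No non-zero element of $B\otimes C(Z)$ does, since the graphs of type (c) are repeated infinitely often. So Theorem~\ref{thm:CP} applies with this $J$.

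Let $I$ be a non-zero gauge-invariant ideal of $\O_\E$. Then $I\cap C$ corresponds to a non-empty open set $O$ of vertices. Since $\langle\E,(I\cap C)\E\rangle\subseteq I\cap C$, every edge with range in $O$ has its domain in $O$. By Lemma~\ref{lem:paths}(ii), $O=\hat C$, so $I=\O_\E$. In particular $p$ is full, and the statement about ideals passes to $\tilde A$.

By Theorem~\ref{thm:DPS} and the remark following it, we may omit the factor $C(Z)$ when computing $\iota-[\E]\in KK^G(J,C)$. The edges of type (a) cancel $\iota$. So $[\E]-\iota$ is the direct sum of the given class $P_1\to B$ and the isomorphisms $P_{m+1}\to P_m$. Comparing the triangles of Theorem~\ref{thm:CP} and Proposition~\ref{prop:presentation}, we obtain a $KK^G$-equivalence $\O_\E\to A$ which is compatible with the maps from $B$. It takes $[p]$ to $[1_A]$. Finally, the inclusion of the full corner $\tilde A$ is a $KK^G$-equivalence.
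\end{proof}

\subsection{The diagonal}

Let $\Lambda^k$ be the space of paths of length $k$ with range in $Y_1\times Z$. For $\mu\in\Lambda^k$, the left coefficient algebra of $M_\mu$ is $\C$.

Call $\xi\in\E^{\otimes k}$ \emph{simple} if $d$ is injective on $\{\mu:\xi(\mu)\neq0\}$. Simple sections span a dense subspace. Suppose $\xi,\eta\in p\E^{\otimes k}$ vanish off a common set on which $d$ is injective. Then the rank-one operator $\theta_{\xi,\eta}$ is multiplication by the scalar function given by their left inner product. Hence $C_0(\Lambda^k)\subseteq\K(p\E^{\otimes k})$. Its image in $\tilde A$ is
\[
D_k=\overline{\mathrm{span}}\{t(\xi)t(\xi)^*:\xi\in p\E^{\otimes k}\text{ simple}\}.
\]
For $h\in D_k$ and $\zeta\in p\E^{\otimes m}$ with $m\geq k$, we have
\begin{equation}\label{eq:product}
h\,t(\zeta)=t(h\zeta),\qquad\text{where }(h\zeta)(\mu)=h(\mu_1\cdots\mu_k)\zeta(\mu).
\end{equation}
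It follows that $D_k$ and $D_m$ commute and that $D_kD_m\subseteq D_m$. So the closed span $D$ of all the $D_k$ is a unital abelian subalgebra of $\tilde A$. It is $G$-invariant, and $N$ fixes it pointwise because $N$ fixes every path.

\begin{prop}\label{prop:diagonal}
The algebra $\tilde A$ is simple, and $D$ is a C$^*$-diagonal in $\tilde A$.
\end{prop}

\begin{proof}
The algebra $\tilde A$ is densely spanned by the elements $s=t(\xi)t(\eta)^*$, where $\xi\in p\E^{\otimes k}$ and $\eta\in p\E^{\otimes l}$ are simple. Fix such an element.

\emph{Step 1: $s$ normalises $D$.} Let $\zeta\in p\E^{\otimes m}$ be simple. If $m\geq l$, then $t(\eta)^*t(\zeta)=t(\zeta')$, where $\zeta'$ is supported on the tails of the paths in the support of $\zeta$. So $\zeta'$ is simple, and hence so is $\xi\otimes\zeta'$. Thus $s\,t(\zeta)t(\zeta)^*s^*\in D_{k+m-l}$. If $m<l$, then $s\,t(\zeta)t(\zeta)^*s^*=t(\xi)c\,t(\xi)^*$ for a positive element $c\in C$, and this lies in $D_k$. The same argument applies to $s^*$.

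\emph{Step 2: characters of $D$ have unique state extensions.} Let $x$ be a character of $D$. By \eqref{eq:product}, there is a finite or infinite path $\mu$ such that $x|_{D_j}$ is evaluation at $\mu_1\cdots\mu_j$ for $j\leq|\mu|$, and zero for $j>|\mu|$. Let $\omega$ be a state extending $x$. Then $D$ lies in the multiplicative domain of $\omega$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:vanish}
\omega(t(\zeta)t(\zeta')^*)=0\quad\text{whenever }\zeta\in p\E^{\otimes j}\text{ with }j>|\mu|.
\end{equation}
We show that $x$ determines $\omega(s)$. By taking adjoints and using \eqref{eq:vanish}, we may assume that $l\leq k\leq|\mu|$.

If $k=l$, choose $h\in D_k$ with $x(h)=1$, supported in a set on which $d$ is injective. Then $hsh\in D_k$, and $\omega(s)=x(hsh)$.

If $k>l$ and $m=|\mu|$ is finite, choose $h\in D_m$ with $x(h)=1$. Then $sh$ lies in the closed span of elements $t(\zeta)t(\zeta')^*$ with $\zeta$ of length $m+k-l>m$. So $\omega(s)=\omega(sh)=0$.

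If $k>l$ and $\mu$ is infinite, then $\mu_{k+1}\neq\mu_{l+1}$ by Lemma~\ref{lem:paths}(i). Choose disjoint open neighbourhoods $O$ and $O'$ of these two edges. Take positive $h\in D_{k+1}$ and $h'\in D_{l+1}$ with $x(h)=x(h')=1$, supported on paths whose last edge lies in $O$ and $O'$ respectively. Then $t(\xi)^*h$ lies in the closed span of elements $t(\zeta)t(\zeta')^*$ with $\zeta\in\E$ supported in $O$. The same holds for $t(\eta)^*h'$ with $O'$ in place of $O$. Sections with disjoint supports are orthogonal, so $hsh'=0$ and $\omega(s)=0$.

\emph{Step 3: conclusion.} By Step 2 and \cite{ABG}, $D$ is maximal abelian and there is a unique conditional expectation $\Phi\colon\tilde A\to D$. By Step 1 and \cite[Theorem~3.15]{Pitts}, $\{a:\Phi(a^*a)=0\}$ is a proper two-sided ideal. The gauge action fixes $D$ pointwise, so it preserves $\Phi$ and this ideal. By Proposition~\ref{prop:KK}, the ideal is zero. Hence $D$ is a C$^*$-diagonal. Every non-zero ideal of $\tilde A$ meets $D$, and so contains a non-zero gauge-invariant ideal. Therefore $\tilde A$ is simple.
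\end{proof}

\subsection{The fixed point algebra}

Consider a $G$-invariant C$^*$-diagonal $C(X)\subseteq C^*_r(\G,\Sigma)$ which is fixed pointwise by $N$. We call $x\in X$ \emph{generic} if $gx$ lies in the $\G$-orbit of $x$ only for $g\in N$.

\begin{lem}\label{lem:generic}
The diagonal $D\subseteq\tilde A$ has a generic point, $N$ acts faithfully on $\tilde A$, and $\tilde A^N$ is simple.
\end{lem}

\begin{proof}
Let $v\in Y_1\times Z$ have stabiliser $N$. Evaluation at $v$ vanishes on $J$, so the Fock representation induced from it descends to $\O_\E$. The vacuum state restricts to a character $x_v$ of $D$ whose associated path is $v$. Every arrow with source $x_v$ is implemented by a normaliser $s=t(\xi)t(\eta)^*$ as above with $x_v(s^*s)>0$. This forces $l=0$, and the range of the arrow is a character which is non-zero on $D_k$. If this range is $gx_v=x_{gv}$, then $k=0$. In that case $s\in D$, so $gv=v$. Hence $x_v$ is generic.

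Let $I$ be a non-zero ideal of $\tilde A^N$. The torus $N$ acts through a cocycle $\G\to\hat N$, and $\tilde A^N$ is the twisted C$^*$-algebra of the kernel of this cocycle. So $D$ is a diagonal in $\tilde A^N$, and $I\cap D\neq0$. Thus $I$ contains some $0\neq h_0\in D_0+\dots+D_k$.

We claim that $h_0D_k\neq0$. Otherwise $h_0t(\xi)=0$ for all $\xi$ of length at least $k$. As $\tilde A$ is simple, there are $a_i,b_i$ in the linear span of the elements $t(\xi)t(\eta)^*$ with $\|p-\sum_ia_ih_0b_i\|<1$. For large $j$, the sum annihilates $t(p\E^{\otimes j})$. This is impossible because $p\E^{\otimes j}\neq0$. Hence $I$ contains a non-zero positive element $h\in D_k$.

Now let $v\in Y_1\times Z$ be arbitrary. By Lemma~\ref{lem:paths}(ii), there is a path $\lambda\in\Lambda^m$, with $m>k$, such that $d(\lambda)=v$, $h(\lambda_1\cdots\lambda_k)>0$, and $\lambda_m$ is of type (c). The fibre $M_\lambda$ is a line, on which $N$ acts through a character. By changing the label $\chi$ of $\lambda_m$, we can make this character arbitrary. Choose a section $\zeta\in p\E^{\otimes m}p$ with $\zeta(\lambda)\neq0$, and average it against that character. Then $t(\zeta)\in\tilde A$ is a non-zero eigenvector for $N$. So every character of $N$ occurs in $\tilde A$, and $N$ acts faithfully.

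For the trivial character, $t(\zeta)\in\tilde A^N$. The function $t(\zeta)^*h\,t(\zeta)=\langle\zeta,h\zeta\rangle\geq0$ then lies in $I\cap C(Y_1\times Z)$ and is non-zero at $v$. By compactness, $p\in I$.
\end{proof}

\begin{lem}\label{lem:minimal}
Let $A'$ be a unital $G$-algebra with a $G$-invariant C$^*$-diagonal $C(X)$ which is fixed pointwise by $N$. Suppose that there is a generic point, that $N$ acts faithfully, and that $(A')^N$ is simple. Then $G$ acts faithfully, and $(A')^G$ is simple and has trivial relative commutant in $A'$.
\end{lem}

\begin{proof}
Write $A'=C^*_r(\G,\Sigma)$, view $\G$ as an equivalence relation on $X$, and view elements of $A'$ as sections of the associated line bundle. Let $\Phi$ be the expectation onto $C(X)$. Let $\G_0\subseteq\G$ be the open subgroupoid over which $N$ acts trivially on the line bundle. It is minimal because $(A')^N$ is simple. The generic points form a $\G$-invariant set, which is therefore dense. They have stabiliser $N$, so $G$ acts faithfully. We use the following observation.

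$(*)$ \emph{Let $\gamma=(y',y)\in\G_0$, where $y'$ has stabiliser $N$. Then there is $\xi\in(A')^G$ such that $\xi(\gamma)\neq0$ and the range map is injective on the support of $\xi$.}

Indeed, the range map is injective on the compact orbit $G\gamma\cong\Gb$, and hence on an invariant open neighbourhood of it. The line bundle has a nowhere vanishing invariant section over $G\gamma$. Extend it to a section with compact support in this neighbourhood, and average over $G$.

Let $a\in A'$ commute with $(A')^G$. As $a$ commutes with $C(X)^G$, it vanishes on all arrows whose ends lie in different $G$-orbits. So it vanishes on all non-unit arrows with generic source. These are dense in $\G\setminus X$, so $a\in C(X)$. By $(*)$, $a$ is constant on the $\G_0$-orbit of a generic point. Thus $a$ is a scalar.

Let $I$ be a non-zero ideal of $(A')^G$, and take $0\leq a\in I$ with $\|\Phi(a)\|=1$. Choose a generic point $x$ with $\Phi(a)(x)>3/4$, and a compactly supported section $a_1$ with $\|a-a_1\|<1/8$. No non-unit arrow has both ends in $Gx$. By compactness, $Gx$ has an invariant neighbourhood $O$ such that no non-unit arrow in the support of $a_1$ has both ends in $O$. Take $h\in C(X)^G$ supported in $O$, with $0\leq h\leq1$ and $h(x)=1$. Then $ha_1h=h\Phi(a_1)h$, so $\|hah-h\Phi(a)h\|\leq1/4$. Therefore
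\[
f=(h\Phi(a)h-1/4)_+\in I\cap C(X)^G\quad\text{and}\quad f(x)>0.
\]

The points with stabiliser $N$ form an open set which contains $x$. So every $y\in X$ is $\G_0$-equivalent to such a point $y'$ with $f(y')>0$. For $\xi$ as in $(*)$, the positive element $\xi^*f\xi$ lies in $I\cap C(X)$ and is non-zero at $y$. By compactness, $I$ contains an invertible element.
\end{proof}

\begin{prop}\label{prop:model}
There is a classifiable action of $G$ on a unital Kirchberg algebra $A'$ which satisfies condition (i) of Theorem~\ref{thm:A} and admits a $KK^G$-equivalence to $A$ preserving the class of the unit.
\end{prop}

\begin{proof}
By \cite[Theorem~A]{ES}, $\O_\infty$ has a C$^*$-diagonal $D_\infty$. Put $A'=\tilde A\otimes\O_\infty$, with the trivial action on $\O_\infty$. By Propositions~\ref{prop:KK} and~\ref{prop:diagonal}, $A'$ is a unital Kirchberg algebra with the required $KK^G$-equivalence, and $D\otimes D_\infty$ is an invariant C$^*$-diagonal fixed pointwise by $N$. The properties in Lemma~\ref{lem:generic} pass to this tensor product, so Lemma~\ref{lem:minimal} applies. The algebra $(A')^G=\tilde A^G\otimes\O_\infty$ is then simple, nuclear and $\O_\infty$-stable, so it is a Kirchberg algebra. Hence the action is classifiable.
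\end{proof}

\section{Classifiable actions and invariant Cartan subalgebras}\label{sec:main}

We conclude by proving the three results from the introduction.

\begin{thm}[Theorem~\ref{thm:A}]
For a classifiable action of $G$ on a Kirchberg algebra $A$, the following are equivalent:
\begin{enumerate}[(i)]
\item $A$ has a $G$-invariant C$^*$-diagonal which is fixed pointwise by $N$;
\item $A$ has a $G$-invariant Cartan subalgebra;
\item $A\rtimes T$ satisfies the UCT and $K^T_*(A)$ is periodic.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (i) implies (ii). As the roots are trivial on $N$, Lemma~\ref{lem:stabilisers} and Proposition~\ref{prop:obstruction} show that (ii) implies (iii). This step only needs a faithful action on a simple, separable, nuclear C$^*$-algebra.

Assume (iii). If $A$ is unital, then by Theorem~\ref{thm:class} the action is conjugate to the one in Proposition~\ref{prop:model}, so (i) holds.

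Suppose that $A$ is not unital. The Kirchberg algebra $A^G$ contains an approximate unit for $A$, so it is non-unital and hence stable (\cite{Zhang}). It therefore contains matrix units $(e_{ij})$ such that $\sum_ie_{ii}$ converges strictly to $1$ in $M(A)$. They give an equivariant isomorphism $A\cong e_{11}Ae_{11}\otimes\K$, with the trivial action on $\K$. The action on $e_{11}Ae_{11}$ is classifiable and satisfies (iii), so it has a diagonal as in (i). Its tensor product with $c_0\subseteq\K$ is the required diagonal in $A$.
\end{proof}

\begin{cor}[Corollary~\ref{cor:B}]
Let $2\leq n<\infty$ and let a closed connected subgroup $G\subseteq U(n)$ act quasi-freely on $\O_n$. Let $\chi\in R(T)$ be the character of $\C^n$.
\begin{enumerate}[(i)]
\item If $G=U(n)$, or if $G$ has two linearly independent roots, then there is no invariant Cartan subalgebra.
\item If $G$ is a non-trivial image of $SU(2)$, then there is an invariant Cartan subalgebra, or equivalently an invariant C$^*$-diagonal, if and only if $\chi-1$ is a power of $t$ times a product of cyclotomic polynomials. This holds if $\C^n$ is irreducible.
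\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:CP} to the correspondence $\C^n$ over $\C$. As $R(T)$ is a domain, we find that $\O_n\rtimes T$ satisfies the UCT, $K^T_1(\O_n)=0$ and $K^T_0(\O_n)=R(T)/(\chi-1)$. So \eqref{eq:cond} holds exactly when, for each root $a$, the element $\chi-1$ divides $(a^m-1)^m$ for some $m\geq1$.

(i) For linearly independent roots, these elements are coprime in the factorial ring $R(T)$. An invariant Cartan subalgebra would thus force $\chi-1$ to be a unit. Evaluation at the identity then gives $n=2$, but no subgroup of $U(2)$ has two independent roots. This covers $U(n)$ for $n\geq3$. For $U(2)$, the polynomial $\chi-1=t_1+t_2-1$ vanishes at $(1/3,2/3)$. There the root $t_1/t_2$ takes the value $1/2$, which is not a root of unity.

(ii) As $G\subseteq SU(n)$, every irreducible representation of $G$ occurs in a tensor power of $\C^n$. So the action is classifiable by \cite[Example~7.1]{Izumi}, and the criterion follows from Theorem~\ref{thm:A}. If $\C^n$ is irreducible, then $\chi=(t^n-t^{-n})/(t-t^{-1})$, and
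\[
t^{n-1}(\chi-1)=\frac{(t^{n-1}-1)(t^{n+1}+1)}{t^2-1}
\]
is a product of cyclotomic polynomials.
\end{proof}

\begin{cor}[Corollary~\ref{cor:C}]
Let $A$ be unital, simple, separable and nuclear, with $K_1(A)$ torsion and $[1_A]_0$ of infinite order. If $G$ is non-abelian, then no faithful action of $G$ on $A$ leaves a Cartan subalgebra invariant.
\end{cor}

\begin{proof}
Suppose that some faithful action does. Choose a circle $T_1$ in the commutator subgroup of $G$, and write $R(T_1)=\Z[t^{\pm1}]$. The group $T_1\cap N$ is finite, so $T_1$ acts on the spectrum of the Cartan subalgebra with finite stabilisers, by Lemma~\ref{lem:stabilisers}. By Proposition~\ref{prop:obstruction}, $(t^m-1)^m[1_A]=0$ in $K_0^{T_1}(A)$ for some $m\geq1$.

The Gysin sequence $K_1(A)\to K_0^{T_1}(A)\xrightarrow{1-t}K^{T_1}_0(A)$ shows that $1-t$ is injective on $K_0^{T_1}(A)\otimes\mathbb Q$. Hence $(1+t+\dots+t^{m-1})^m[1_A]$ is a torsion element. Its image in $K_0(A)$ is $m^m[1_A]_0$, which is a contradiction.
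\end{proof}

\end{document}
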